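# Optimal rates of convergence to equilibrium for Gaussian-driven dynamics with memory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varvenne proved polynomial convergence in total variation for recursions $X_{n+1}=F(X_n,\Delta_{n+1})$ driven by a stationary Gaussian sequence. With the same assumptions on $F$ and weaker ones on the noise, we prove stretched-exponential or exponential convergence. For fractional noise with Hurst index $H$ we find the best general rate $e^{-c\,r(n)}$. It has $r(n)=n^{2H}$ for $H\le 1/2$, and $r(n)=(n/\log\log n)^{2-2H}\log n$ for $H>1/2$. The method also gives exponential ergodicity, for every $H$, of additive fractional SDEs whose Lipschitz drift contracts only at large distances. This answers a question of Li and Sieber for the total variation distance.

## 1. Setting and results

Let $F:\mathbb R^d\times\mathbb R^d\to\mathbb R^d$ be continuous, and consider
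$$X_{n+1}=F(X_n,\Delta_{n+1}).$$
Here $(\Delta_n)_{n\in\mathbb Z}$ is a centred stationary Gaussian sequence with $d$ i.i.d. coordinates. Each coordinate has spectral density $f$, that is, covariance $\frac1{2\pi}\int_{-\pi}^\pi e^{ik\theta}f(\theta)\,d\theta$ at lag $k$. The hypotheses of [V] on $F$ are the following.

**(H1)** There are a continuous $V>0$ tending to infinity at infinity, $\gamma\in(0,1)$ and $C_0$ such that $V(F(x,w))\le\gamma V(x)+C_0(1+|w|)$.

**(H2)** For every $K$ there are $K',M,J>0$ with this property. For all $x,x',y,y'$ of norm at most $K$ there is a bijection $\Psi$ of $\mathbb R^d$, which is a $C^1$ diffeomorphism between open sets of full measure, such that $|\Psi(u)-u|\le M$ everywhere and
$$F(x,y+u)=F(x',y'+\Psi(u)),\qquad |\det D\Psi(u)|\ge J\qquad\text{for }|u|\le K'.$$

An *initial law* $\mu$ is a law of $(X_0,(\Delta_k)_{k\le0})$ whose second marginal is the law of the past noise. Given the past noise, $X_0$ is independent of the future noise. We call $\mu$ *invariant* if $(X_1,(\Delta_{1+k})_{k\le0})$ also has law $\mu$.

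Write $\mu V=\mathbb E_\mu V(X_0)$, and let $P_n^\mu$ be the law of the whole future $(X_{n+k},\Delta_{n+k+1})_{k\ge0}$. Total variation is $\|P-P'\|=\sup_A|P(A)-P'(A)|$.

For $r(n)\to\infty$, we say that the system **mixes at speed $r$** if there are $c,C,n_0>0$ such that
$$\|P_n^\mu-P_n^\nu\|\le C(1+\mu V+\nu V)e^{-c\,r(n)}$$
for all $n\ge n_0$ and all initial laws $\mu,\nu$. By Lemma 4 below, there is then exactly one invariant initial law $\mu_\star$, and
$$\big\|\mathcal L((X^\mu_{n+k})_{k\ge0})-\mathcal L((X^{\mu_\star}_k)_{k\ge0})\big\|\le C(1+\mu V)e^{-c\,r(n)}.\tag{1}$$

### Previous results

Write $\Delta_n=\sum_{k\ge0}a_k\xi_{n-k}$ with $\xi$ white noise, and define $(b_k)$ by $\sum b_kz^k=1/\sum a_kz^k$. The main theorem of Varvenne [V] assumes (H1), (H2) and
$$|a_k|\le C(k+1)^{-\rho},\qquad |b_k|\le C(k+1)^{-\beta},\qquad \rho,\beta>\tfrac12.\tag{2}$$
It also assumes $\rho+\beta>3/2$ and $|a_k-a_{k+1}|\le C(k+1)^{-\rho-1}$. It bounds the left side of (1) by $C_\varepsilon n^{-v(\beta,\rho)+\varepsilon}$ with an explicit finite $v(\beta,\rho)$.

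For exponentially decaying $a_k,b_k$, it gives $O(n^{-p})$ for every $p$, and [V] asks about exponential rates. For fractional noise its exponent is at most $1/8$, and for $H>1/2$ the result depends on a conjecture about $(b_k)$. I know of no later improvement under (H1) and (H2). Rásonyi [R] obtained an exponential rate for the law of $X_n$ when $F(x,w)=g(x)+w$ with $g$ a strict contraction.

For SDEs driven by fractional Brownian motion, Hairer [H] proved polynomial rates with exponent at most $1/8$. These were extended to multiplicative noise in [FP, DPT]. For additive noise, Panloup and Richard [PR] obtained stretched-exponential rates when the drift has no repulsive region. Li and Sieber [LS] obtained exponential rates when the repulsion is small enough. They asked whether exponential convergence fails beyond a finite threshold of repulsion.

### New results

For a finitely supported real sequence $v$, an even weight $p\ge0$ and a finite set $T\subset\mathbb Z$, put
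$$\hat v(\theta)=\sum_k v_ke^{ik\theta},\qquad Q_p(v)=\frac1{2\pi}\int_{-\pi}^{\pi}|\hat v|^2p,\qquad \lambda_p(T)=\max_{\operatorname{supp}v\subset T,\ |v|=1}Q_p(v).$$
Here $|v|$ is the $\ell^2$ norm. Note that $\lambda_p(T)$ is invariant under translations of $T$.

**Theorem 1.** Assume (H1), (H2) and $1/f\in L^1$. Let $\Lambda_n=\lambda_{f+1/f}(\{1,\dots,n\})$. Then $n/\Lambda_n\to\infty$, and the system mixes at speed $n/\Lambda_n$.

**Corollary.** Assume only (H1), (H2) and (2), and let $s=\min(\rho,\beta)$. The system mixes at speed
$$r(n)=\begin{cases}n&\text{if }\rho+\beta>2,\\ n^{2s-1}&\text{if }\rho+\beta\le2\text{ and }s<1,\\ n/\log^2n&\text{if }\rho=\beta=1.\end{cases}$$
In particular, convergence is exponential when $a_k$ and $b_k$ decay exponentially. For every $(\rho,\beta)$ the power of $n$ is optimal.

For fractional noise we also determine the logarithmic factors. We say that the noise has *index* $H\in(0,1)$ if $f(\theta)\asymp|\theta|^{1-2H}$ on $[-\pi,\pi]$. The increments of fractional Brownian motion have this property.

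**Theorem 2.** Let the noise have index $H$, and put
$$r_H(n)=\begin{cases}n^{2H}&\text{if }H\le1/2,\\ (n/\log\log n)^{2-2H}\log n&\text{if }H>1/2.\end{cases}$$
All systems satisfying (H1) and (H2), in all dimensions, mix at speed $r$ if and only if $r=O(r_H)$.

With more structure, convergence is exponential. In the next two theorems, bounds on $f$ are required on $[-\pi,\pi]$.

**Theorem 3.** Assume (H1), that $F$ is $C^1$, and that each $F(x,\cdot)$ is a diffeomorphism of $\mathbb R^d$. If $c\theta^2\le f(\theta)\le C$, the system mixes at speed $n$.

This covers every index $H\le1/2$ and all the Euler schemes of [V] with $C^1$ coefficients.

**Theorem 4.** Let $g:\mathbb R^d\to\mathbb R^d$ be Lipschitz and let $\sigma$ be an invertible matrix.

(a) Suppose that $F(x,w)=g(x)+\sigma w$, that $|g(x)-g(y)|\le\gamma|x-y|+C$ for some $\gamma\in(0,1)$, and that $f(\theta)\ge c\theta^2$. Then the system mixes at speed $n$, with $V(x)=1+|x|$.

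(b) Suppose that $\langle g(x)-g(y),x-y\rangle\le C-\kappa|x-y|^2$ for some $\kappa>0$. Let $B$ be a two-sided fractional Brownian motion with any $H\in(0,1)$. Any two solutions of $dX_t=g(X_t)\,dt+\sigma\,dB_t$, with initial laws defined as above using the past of $B$, satisfy
$$\|\mathcal L(X_{t+\cdot})-\mathcal L(X'_{t+\cdot})\|\le C(1+\mathbb E|X_0|+\mathbb E|X_0'|)e^{-ct}.$$

In (b) one may take $X'$ to be the stationary solution, which exists and has finite moments ([H]; see also [LS, §2.1]). The hypothesis covers the drifts of [LS] with arbitrarily strong repulsion. So there is no threshold for exponential convergence in total variation.

**Method.** The couplings of [H, V] must keep correcting the noise after the trajectories meet. We instead fix the horizon $n$ and write $\Delta=Z+\eta$, where $\eta$ consists of independent pieces supported in $[1,n]$. Given $Z$, the system is Markov, and trajectories that meet stay together at no cost.

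Splitting a Gaussian process by comparing covariances is classical, and is used for persistence probabilities in [FF]. Conditional coupling is standard for Markov chains in random environments; see [GR, LRT].

## 2. Tools

Below, $N$ with any decoration denotes a standard Gaussian vector in $\mathbb R^d$. Distinct ones are independent. The positive constants $c,C$ do not depend on $n$ or on the initial law, and $n$ is large.

**Lemma 1 (splitting).** Suppose $f>0$ a.e. Let $h_1,\dots,h_k$ be finitely supported real sequences with $Q_{1/f}(\sum u_ih_i)\le|u|^2$ for all $u\in\mathbb R^k$. Then one can realise
$$\Delta=Z+\eta,\qquad\eta=\sum_ih_iN_i,$$
where $Z$ is independent of the $N_i$. The process $Z$ is centred Gaussian with i.i.d. coordinates, and its covariance is dominated by that of $\Delta$.

*Proof.* For finitely supported $v$ and $|u|=1$, Parseval and Cauchy–Schwarz give
$$\Big\langle v,\sum u_ih_i\Big\rangle^2\le Q_f(v)\,Q_{1/f}\Big(\sum u_ih_i\Big)\le Q_f(v).$$
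So $Q_f(v)-\sum_i\langle v,h_i\rangle^2$ is a nonnegative quadratic form. Take it as the covariance of each coordinate of $Z$. ∎

Consider disjoint blocks $I_j=\{s_j+1,\dots,s_j+L\}$, where $n/2\le s_1<\dots<s_m\le n-L$. We call them *adjacent* if $s_j=\lceil n/2\rceil+(j-1)L$ and $m$ is maximal.

Suppose that $\eta$ vanishes off the blocks and has independent restrictions to them. Since $Z=\Delta$ at nonpositive times, we can realise any initial law with $(X_0,Z)$ independent of $\eta$. Given $Z$, the process at the block endpoints is then a Markov chain, and it moves deterministically between blocks. Let $\Pi_j(x)$ be the law of $X_{s_j+L}$ given $Z$ and $X_{s_j}=x$.

**Lemma 2 (coupling).** Let $\delta\in(0,1)$. Let $G_j\subset\mathbb R^d$ be possibly empty sets, depending measurably on $Z$, such that $\|\Pi_j(x)-\Pi_j(x')\|\le1-\delta$ for all $x,x'\in G_j$. Then
$$\|P_n^\mu-P_n^\nu\|\le e^{-\delta m/2}+q(\mu)+q(\nu),\qquad q(\mu):=\mathbb P_\mu\big(\#\{j:X_{s_j}\notin G_j\}>m/4\big).$$

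*Proof.* Use the same $Z$ for both chains $X,X'$, and use a maximal coupling of the two transitions across each block. Once equal, the chains remain equal.

Let $A_j$ count the $i\le j$ with $X_{s_i},X'_{s_i}\in G_i$. Then $(1-\delta)^{-A_j}\mathbf 1\{X_{s_j+L}\ne X'_{s_j+L}\}$ is a supermartingale with mean at most one. Hence
$$\mathbb P(X_n\ne X_n',\ A_m\ge m/2)\le(1-\delta)^{m/2}.$$
Each chain has the correct joint law with $Z$, so $\mathbb P(A_m<m/2)\le q(\mu)+q(\nu)$. After time $n$ both noises equal $Z$, so the entire futures agree on $\{X_n=X'_n\}$. ∎

We bound $q$ by Gaussian concentration. Let $(Y_j)_{j\le m}$ be a centred Gaussian sequence in $\mathbb R^d$ with i.i.d. coordinates. Suppose the covariance matrix of one coordinate has diagonal at most $v_0$ and norm at most $\lambda$.

Then $S=\frac1m\sum|Y_j|$ has mean at most $\sqrt{dv_0}$ and is a $\sqrt{\lambda/m}$-Lipschitz function of a standard Gaussian vector. Thus $\mathbb Ee^{uS}\le\exp(u\sqrt{dv_0}+u^2\lambda/(2m))$ for $u\ge0$, and
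$$\mathbb P(S>R)\le e^{-R^2m/(8\lambda)}\qquad\text{for }R\ge2\sqrt{dv_0}.\tag{3}$$
By Jensen's inequality, the same bounds hold for convex combinations of such variables $S$.

Iterating (H1) gives
$$V(X_t)\le\gamma^tV(X_0)+C_0\sum_{k\ge0}\gamma^k(1+|\Delta_{t-k}|).\tag{4}$$

**Lemma 3.** Assume (H1). There are $R_0,c>0$, depending only on $d,f,\gamma,C_0$, such that for all $R\ge R_0$, all sets $T$ of $m$ integers in $[n/2,\infty)$, and all $Z$ as in Lemma 1,
$$\mathbb P\big(\#\{t\in T:|Z_t|>R\}>m/16\big)\le e^{-cR^2m/\lambda_f(T)},$$
$$\mathbb P_\mu\big(\#\{t\in T:V(X_t)>R\}>m/16\big)\le\gamma^{n/2}\mu V+e^{-cR^2m/\lambda_f(T)}.$$

*Proof.* The first bound follows from (3). For the second, discard the event $\gamma^{n/2}V(X_0)>1$, which has probability at most $\gamma^{n/2}\mu V$. For $R_0$ large, (4) shows that the remaining event implies
$$\sum_{k\ge0}(1-\gamma)\gamma^k\,\frac1m\sum_{t\in T}|\Delta_{t-k}|>\frac{(1-\gamma)R}{32C_0}.$$
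Apply (3) to this convex combination. ∎

**Lemma 4.** If (H1) holds and the system mixes at some speed, then there is exactly one invariant initial law $\mu_\star$, and $\mu_\star V<\infty$.

*Proof.* Start from $X_0=0$ and let $\mu_p$ be the law of $(X_p,(\Delta_{p+k})_{k\le0})$. By (4), $\sup_p\mu_pV<\infty$. Since $P_n^{\mu_p}=P_{n+p}^{\mu_0}$, the sequence $P_n^{\mu_0}$ is Cauchy in total variation. Its limit is shift invariant, so it extends to a stationary solution $(X_k^\star,\Delta_k)_{k\in\mathbb Z}$.

For bounded Borel $\varphi$ and integrable $\chi$ we have
$$\mathbb E\,\varphi(X_p)\chi(\Delta_{p+\cdot})\to\mathbb E\,\varphi(X_0^\star)\chi(\Delta).$$
Indeed, this holds for bounded cylinder functions $\chi$, which are dense in $L^1$. If $\mathbb E[\chi(\Delta)\mid(\Delta_k)_{k\le0}]=0$, the left side vanishes. So $X_0^\star$ is independent of the future noise given the past, and we obtain an invariant initial law.

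For any invariant $\mu$, (4) gives $\mu(V\wedge A)\le\mu(\gamma^tV\wedge A)+C$. Letting $t\to\infty$ and then $A\to\infty$ gives $\mu V\le C$. Two invariant laws therefore have the same $P_0^\mu$. By invariance, $P_0^\mu$ determines every finite-dimensional marginal of $\mu$. ∎

Finally, we use (H2) only through the following consequence. For all $K,\varepsilon>0$ there is $\delta>0$ such that
$$\|\mathcal L(F(x,z+\varepsilon N))-\mathcal L(F(x',z+\varepsilon N))\|\le1-\delta\qquad\text{for }|x|,|x'|,|z|\le K.\tag{5}$$
To see this, take $y=y'=z$ in (H2). Let $p_0$ be the minimum of the density of $\varepsilon N$ on the ball of radius $K'+M$. By the change of variables $\Psi$, both laws dominate $p_0\min(1,J)$ times the image of Lebesgue measure on $\{|u|\le K'\}$ under $u\mapsto F(x,z+u)$.

## 3. Proof of Theorem 1 and of the rates in the Corollary

Put $p=f+1/f\ge2$. A unit vector $v$ supported on $n$ points has $|\hat v|^2\le n$. Hence $\Lambda_n\le A+n\int p\,\mathbf 1_{p>A}$ for every $A$, and so $\Lambda_n=o(n)$.

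We use the Kashin–Tzafriri theorem [T, Theorem 1.1]: *a matrix $A$ with $k$ unit columns has a submatrix consisting of at least $k/\|A\|^2$ columns whose operator norm is at most a universal constant.*

Apply it to the square root of the Toeplitz matrix of $Q_p$ on the integers in $[n/2,n-1]$, normalised to have unit diagonal. We obtain a set $T=\{s_1<\dots<s_m\}$ in this interval with
$$m\ge cn/\Lambda_n,\qquad\lambda_p(T)\le\lambda,$$
where $\lambda$ does not depend on $n$.

Take $L=1$ and $\varepsilon=\lambda^{-1/2}$. Lemma 1 applies to $h_j=\varepsilon\mathbf 1_{\{s_j+1\}}$. Let $G_j=\{V\le R_0\}$ if $|Z_{s_j+1}|\le R_0$, and $G_j=\emptyset$ otherwise. By (5), Lemma 2 applies with $\delta$ independent of $n$. Since $\lambda_f(T)\le\lambda$, Lemma 3 gives $q(\mu)\le\gamma^{n/2}\mu V+2e^{-cm}$. This proves Theorem 1. ∎

Now assume (2). The functions $a(z)=\sum a_kz^k$ and $b(z)=\sum b_kz^k$ lie in the Hardy space $H^2$ and satisfy $ab=1$. On the unit circle, $f=|a|^2$ and $1/f=|b|^2\in L^1$.

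For a unit vector $v$ supported on $n$ points, Young's inequality gives
$$Q_f(v)^{1/2}=|a*v|\le\sum_{k<n}|a_k|+\sqrt n\Big(\sum_{k\ge n}a_k^2\Big)^{1/2},$$
and likewise for $1/f$ and $b$. Thus $\Lambda_n\le Cn^{2-2s}$ if $s<1$, and $\Lambda_n\le C\log^2n$ if $s=1$. This gives the last two rates.

Suppose $\rho+\beta>2$. By symmetry between $a$ and $b$, assume $\beta>1$. Then $b$ is continuous on the closed disc. Choose $\epsilon\in(0,1)$ with $1-\rho<\epsilon<\beta-1$. If $b(\zeta)=0$ for some $|\zeta|=1$, then as $t\uparrow1$,
$$|b(t\zeta)|\le(1-t)^\epsilon\sum k^\epsilon|b_k|,\qquad |a(t\zeta)|\le C\sum(k+1)^{-\rho}t^k=o((1-t)^{-\epsilon}).$$
This contradicts $ab=1$. So $f$ and $1/f$ are bounded, and $\Lambda_n=O(1)$. Optimality is proved at the end of Section 5.

## 4. The upper bound in Theorem 2

Let $v$ be supported on an arithmetic progression with $m$ terms and step $L$. Suppose $p(\theta)\le\bar p(|\theta|)$ with $\bar p$ nonincreasing. Then, for $0\le\tau\le\pi$,
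$$Q_p(v)\le C|v|^2\Big(m\int_0^\tau\bar p+\frac{\bar p(\tau)}L+\int_0^\pi\bar p\Big).\tag{6}$$
Indeed, $|\hat v|^2$ is even, is at most $m|v|^2$, and has average $|v|^2$ on every interval of length $2\pi/L$. Use the pointwise bound on $[0,\tau]$, and cover $[\tau,\pi]$ by such intervals.

For $H\le1/2$, (6) with $L=1$ and $\tau=1/n$ gives $\Lambda_n\le Cn^{1-2H}$, and Theorem 1 gives speed $n^{2H}$.

Now let $H>1/2$ and $\alpha=2-2H$. Use adjacent blocks of length $L$, where $L\asymp\log\log n$ is the least integer with $\gamma^{L-1}\log n\le1$. For $T=\{s_1,\dots,s_m\}$, (6) with $\tau=1/n$ gives
$$m/\lambda_f(T)\ge cn^\alpha.\tag{7}$$

**Splitting.** We have $|\sum_{k=1}^Le^{ik\theta}|^2/f(\theta)\le C\min(L,1/|\theta|)^{1+\alpha}$. Applying (6) to this weight with $\tau=0$ gives
$$Q_{1/f}\Big(\sum u_j\mathbf 1_{I_j}\Big)\le CL^\alpha|u|^2.$$
Also, $1/f$ is bounded. So for a constant $\varepsilon\in(0,1]$, Lemma 1 allows the choice
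$$\eta_t=\varepsilon N_t+\varepsilon L^{-\alpha/2}N_j'\qquad(t\in I_j).$$

**Good sets.** Define $R>0$ by $R^2=\frac12(1-\alpha)\varepsilon^2L^{-\alpha}\log n$. Let $G_j=\{V\le\log n\}$ if
$$|Z_{s_j+L}|\le R\qquad\text{and}\qquad\sum_{t\in I_j}|Z_t-Z_{t-1}|\le R_1L,\tag{8}$$
and let $G_j=\emptyset$ otherwise.

The sequence $\Delta_t-\Delta_{t-1}$ has bounded spectral density. So, for a large constant $R_1$, (3) shows that the second condition in (8) fails for more than $m/16$ blocks with probability at most $e^{-cn}$. Lemma 3 and (7) handle the other two conditions. Since $R^2n^\alpha\asymp r_H(n)$, we get
$$q(\mu)\le\gamma^{n/2}\mu V+Ce^{-c\,r_H(n)}.$$

**Overlap.** Assume (8) and write $t^*=s_j+L$. Consider the event
$$|Z_{t^*}+\varepsilon L^{-\alpha/2}N_j'|\le1,\qquad |Z_t-Z_{t^*}+\varepsilon N_t|\le1\quad\text{for }s_j<t<t^*.$$
Since $\mathbb P(|N-y|\le1)\ge ce^{-|y|^2}$ for every $y$, its probability given $Z$ is at least
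$$\exp(-L^\alpha R^2/\varepsilon^2-CL^3)=n^{-(1-\alpha)/2-o(1)}.$$
On this event, $|\Delta_t|\le2$ for $s_j<t<t^*$. Any trajectory starting in $G_j$ therefore satisfies $V(X_{t^*-1})\le1+3C_0/(1-\gamma)$. Moreover $\Delta_{t^*}=z+\varepsilon N_{t^*}$ with $|z|\le1$, and $N_{t^*}$ is independent of all the variables used so far.

Applying (5) at this last step shows that Lemma 2 holds with $\delta=n^{-(1-\alpha)/2-o(1)}$. Then $\delta m=n^{(1+\alpha)/2-o(1)}$, which exceeds $r_H(n)$. The system therefore mixes at speed $r_H$. ∎

## 5. Lower bounds

Both examples below have the form $F(x,w)=g(x)+\sigma(x)w$, with $g,\sigma$ continuous and $\sigma(x)$ diagonal and positive. Such maps satisfy (H2) with $K'=1$. Indeed, the equation for $\Psi$ defines an increasing affine map in each coordinate. Use that map on $[-2,2]$ and extend it continuously with slope one.

In each example we bound from below the distance between the laws of $X_n$ from two deterministic starting points. At each time, at least one of these laws is then at half that distance or more from equilibrium.

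We will use the estimates
$$Q_f(\mathbf 1_{\{1,\dots,k\}})\le Ck^{2H},\qquad Q_{1/f}(\mathbf 1_{\{1,\dots,k\}})\le Ck^{2-2H}.\tag{9}$$
They follow from $|\sum_{t=1}^ke^{it\theta}|\le C\min(k,1/|\theta|)$.

**Proposition 5.** Let $H\le1/2$ and $\omega(n)\to\infty$. There is a system with $d=1$, satisfying (H1) and (H2), such that for all large $n$,
$$\|\mathcal L(X_n\mid X_0=\tfrac12)-\mathcal L(X_n\mid X_0=\tfrac13)\|\ge e^{-\omega(n)n^{2H}}.$$

*Proof.* Let $\frac12>\epsilon_1>\epsilon_2>\cdots$ tend to zero; we choose these numbers below. Start with $E_0=[0,1]$. Form $E_j$ by keeping, in each component of $E_{j-1}$, the two end intervals of length $2^{-j}\epsilon_j$.

Let $\psi$ be the associated Cantor function, which increases by $2^{-j}$ across each component of $E_j$. Extend it by $\psi(x+1)=\psi(x)+1$. Then $\psi$ is continuous and takes values in $2^{-j}\mathbb Z$ outside $E_j+\mathbb Z$. Put
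$$F(x,w)=x-\psi(x)+w.$$
Since $x-\psi(x)$ is bounded, (H1) holds with $V=1+|x|$.

Both starting points lie outside $E_1+\mathbb Z$. For $k\ge1$, Lemma 1 with the single sequence $\varepsilon\mathbf 1_{\{k\}}$ shows that $X_k$ is the sum of $\varepsilon N$ and an independent variable. Here $\varepsilon>0$ depends only on $f$. Hence $\mathbb P(X_k\in E_j+\mathbb Z)\le C_1\epsilon_j$, where $C_1$ depends only on $f$.

With $S_n=\Delta_1+\dots+\Delta_n$ we have $X_n=X_0+S_n-\sum_{k<n}\psi(X_k)$. For $t=2\pi2^j$ it follows that
$$|\mathbb Ee^{itX_n}-e^{itX_0}p_{n,j}|\le2C_1n\epsilon_j,\qquad p_{n,j}:=\mathbb Ee^{itS_n}\ge e^{-C4^jn^{2H}},$$
where the last bound uses (9). Since $|e^{it/2}-e^{it/3}|=\sqrt3$ for $j\ge1$, the total variation distance is at least $\frac{\sqrt3}2p_{n,j}-2C_1n\epsilon_j$.

Choose positive integers $j(n)\to\infty$ with $4^{j(n)}=o(\omega(n))$. Each value is taken only finitely often, and $p_{n,j}$ depends only on the noise. So we can choose the $\epsilon_j$ such that $8C_1n\epsilon_{j(n)}\le p_{n,j(n)}$ for every $n$. The distance is then at least $\frac12p_{n,j(n)}$, which suffices. ∎

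**Proposition 6.** Let $H>1/2$. There is a smooth system with $d=3$, satisfying (H1) and (H2), for which the laws of $X_n$ from two fixed starting points are at distance at least $e^{-Cr_H(n)}$ for all large $n$.

*Proof.* Put $\alpha=2-2H$ and
$$F(x,w)=\Big(w_1,\ \ \tfrac12x_2+1+\sqrt{1+x_1^2}+e^{-x_2^4}w_2,\ \ 3\tanh x_3+e^{-x_2^4}w_3\Big).$$
Then (H1) holds with $V=1+2|x_1|+|x_2|+|x_3|$ and $\gamma=\frac12$. Superscripts will denote coordinates.

Run two solutions from $(0,0,\pm1)$ with the same noise. Their first two coordinates agree, and their third coordinates satisfy $Y_k^-\le Y_k^+$ for all $k$. The distance between their laws at time $n$ is therefore at least
$$\mathbb P(Y_n^+>0)-\mathbb P(Y_n^->0)=\mathbb P(Y_n^-\le0<Y_n^+).$$

Let $L=\lfloor\frac18\log_2\log n\rfloor$ and $M=(AL^{-\alpha}\log n)^{1/2}$, where $A$ is a large constant. For large $n$, $2^{-L}M\ge(\log n)^{1/4}$. Define two independent events:

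- $E$: we have $\Delta_1^1\ge M$, and every window of $L$ consecutive times in $[1,n]$ contains a time $t$ with $\Delta^1_t\ge M$.
- $E'$: for $i=2,3$, we have $|\Delta_1^i|,|\Delta_2^i|\le1$, and $|\Delta_t^i|\le n$ for $1\le t\le n$.

We claim that on $E\cap E'$,
$$e^{-(X_k^2)^4}|\Delta_{k+1}^i|\le1\qquad(0\le k<n,\ i=2,3).$$
This is clear for $k=0,1$. Suppose it holds for all indices below some $k\ge2$. Then $X^2_{l+1}\ge\frac12X_l^2+|X_l^1|$ for $l<k$. Some $t\in[\max(1,k-L),k-1]$ has $X_t^1=\Delta_t^1\ge M$. Hence $X_k^2\ge2^{-L}M\ge(\log n)^{1/4}$, which gives the claim at $k$.

Since $3\tanh1>2$, the claim implies $Y_k^+\ge1$ and $Y_k^-\le-1$ for all $k\le n$. Also $\mathbb P(E')\ge c$. It remains to bound $\mathbb P(E)$.

By Lemma 1 and (9), we can write $\Delta_t=Z_t+c_1n^{-\alpha/2}N$ for $1\le t\le n$. The average of $Z^1$ over a window of length $L$ has variance at most $CL^{-\alpha}$. So $Z_1^1$ and all these window averages are at least $-M$ with probability at least
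$$1-e^{-cM^2}-ne^{-cM^2L^\alpha}\ge\tfrac12,$$
provided $A$ is large. Independently, $c_1n^{-\alpha/2}N^1\ge2M$ with probability at least $e^{-CM^2n^\alpha}$. Together these two events imply $E$. Since $M^2n^\alpha\asymp r_H(n)$, the proposition follows. ∎

**End of the proof of Theorem 2.** Suppose $r/r_H\to\infty$ along a subsequence. For $H>1/2$, the system of Proposition 6 does not mix at speed $r$. For $H\le1/2$, apply Proposition 5 with $\omega\to\infty$ chosen so that $\omega=o(r/r_H)$ along that subsequence. ∎

**Optimality in the Corollary.** The choice $a(z)=(1-z)^{1/2-H}$ gives a noise of index $H$ with
$$a_k=O(k^{H-3/2}),\qquad a_k-a_{k+1}=O(k^{H-5/2}),\qquad b_k=O(k^{-H-1/2}).$$
When $\rho+\beta\le2$ and $s<1$, take $H=\beta-\frac12$ if $\beta\le\rho$, and $H=\frac32-\rho$ if $\rho<\beta$. In the other cases take $H=\frac12$. This noise satisfies (2), and also the condition of [V] on $a_k-a_{k+1}$.

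By Theorem 2, the speed in the Corollary is optimal up to a constant if $\rho+\beta>2$, or if $\beta\le\rho$ and $\beta<1$. In the remaining cases it is optimal up to a factor of at most $\log^2n$. ∎

## 6. Proof of Theorem 3

Since $f$ may vanish at zero, we use perturbations with zero sum on each block. We first show that these suffice to control the system.

Let $W(x,y)$ be the unique $w$ with $F(x,w)=y$. It is $C^1$ by the inverse function theorem. The total noise along a path $(x_0,\dots,x_L)$ is
$$S=\sum_{k=1}^LW(x_{k-1},x_k).$$
Call the path *regular* if the differential of $S$ in the interior variables $(x_1,\dots,x_{L-1})$ is onto $\mathbb R^d$. A path that contains a regular subpath is regular.

**Step 1: a regular path exists.** Consider the matrices $\partial_y[W(x,y)+W(y,z)]$ over all triples $(x,y,z)$. If their ranges span $\mathbb R^d$, concatenating finitely many triples gives a regular path.

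Otherwise there is a vector $e\ne0$ such that, with $\chi=\langle e,W\rangle$, the sum $\chi(x,y)+\chi(y,z)$ does not depend on $y$. Taking $z=0$ and comparing with $y=0$ gives
$$\chi(x,y)=\chi(x,0)-\chi(y,0)+\chi(0,0).$$
Average this identity along an orbit driven by a constant noise $v$. The orbit is bounded by (H1), so we obtain $\langle e,v\rangle=\chi(0,0)$ for every $v$. This is impossible.

**Step 2: prescribing the total noise.** Fix $K>0$. We claim that there is $L$ such that, whenever $|x|\le K$ and $|y|\le KL$, some regular path of length $L$ from $x$ to $0$ has $S=y$.

From $x$, step to the start of a fixed regular path of length $L_0$, and follow that path. Then take $k=L-L_0-2$ steps with constant noise $v$, where $|v|\le2K$. Finally step to $0$.

The total noise is $kv+E(v)$, where $E$ is continuous. By (H1), $E$ is bounded uniformly in $k$ and in $|x|\le K$. For large $L$, the map $v\mapsto(y-E(v))/k$ sends the ball of radius $2K$ into itself. Brouwer's theorem proves the claim.

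**Step 3: minorisation.** This is the usual passage from controllability to a density bound; compare [S]. Let $F_L(x,w)$ be the endpoint reached from $x$ with noise $w\in(\mathbb R^d)^L$. Let $\Sigma=\{u\in(\mathbb R^d)^L:\sum u_k=0\}$, and let $\zeta$ be a nondegenerate Gaussian vector in $\Sigma$. Consider the compact set
$$\mathcal K=\Big\{(x,z):|x|\le K,\ \sum_{k=1}^L|z_k|\le KL\Big\}.$$

For fixed $x$, the correspondence between noises and paths is a diffeomorphism. At a regular path, the map $w\mapsto(F_L(x,w),\sum w_k)$ is a submersion. So by Step 2, for each $(x,z)\in\mathcal K$ there is $u_0\in\Sigma$ at which the map $\Sigma\ni u\mapsto F_L(x,z+u)$ vanishes and is a submersion.

Choose a linear map $\pi$ on $\Sigma$ such that $(x',z',u)\mapsto(x',z',F_L(x',z'+u),\pi u)$ is a local diffeomorphism at $(x,z,u_0)$. Its local image contains a product neighbourhood. By change of variables, the law of $F_L(x',z'+\zeta)$ dominates a positive multiple of Lebesgue measure on a ball centred at $0$, uniformly for $(x',z')$ near $(x,z)$. By compactness, one ball and one constant work on all of $\mathcal K$.

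**Step 4: conclusion.** Choose $K$ so large that $\{V\le R_0\}\subset\{|x|\le K\}$ and that (3) applies to $Z$ with $R=K/16$. This choice does not depend on $L$. Take $L$ from Step 2 and use adjacent blocks.

Since $|1-e^{i\theta}|^2/f$ is bounded, Lemma 1 applies, for a constant $\varepsilon>0$, to the sequences $\varepsilon(\mathbf 1_{\{t\}}-\mathbf 1_{\{t+1\}})$ with $t,t+1$ in the same block. The restrictions of $\eta$ to the blocks are then i.i.d. nondegenerate Gaussian vectors in $\Sigma$.

Let $G_j=\{V\le R_0\}$ if $\sum_{t\in I_j}|Z_t|\le KL$, and $G_j=\emptyset$ otherwise. By Step 3, Lemma 2 applies with a constant $\delta$. Since $f$ is bounded, (3) and Lemma 3 give $q(\mu)\le\gamma^{n/2}\mu V+Ce^{-cn}$. ∎

## 7. Proof of Theorem 4

On each block we push the system by $u$, wait for it to relax, and then push it by $-u$. We use adjacent blocks of a fixed length $L$, chosen below. In (b) the blocks are the real intervals $[s_j,s_j+L]$. It suffices there to treat integer times $n$, because the distance is nonincreasing in time.

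**Splitting in (a).** Take $h_j=\varepsilon(\mathbf 1_{\{s_j+1\}}-\mathbf 1_{\{s_j+L\}})$. Since $|1-e^{i(L-1)\theta}|^2/f\le CL^2$, Lemma 1 applies for some $\varepsilon=\varepsilon(L)>0$.

**Splitting in (b).** Let $\ell>0$ be a Lipschitz constant of $g$, and define $\tau$ by $e^{\ell\tau}=5/4$. For $L>2\tau$, choose $\phi\in C_c^\infty(0,L)$ with $0\le\phi\le1$ and $\phi=1$ on $[\tau,L-\tau]$. Put $h_j=\varepsilon\phi(\cdot-s_j)$.

For finitely supported $v:\mathbb R\to\mathbb R$ with $\sum v_t=0$, the spectral representation of $B$ gives
$$\operatorname{Var}\sum_tv_tB_t^1=c_H\int_{\mathbb R}\Big|\sum_tv_te^{it\xi}\Big|^2|\xi|^{-1-2H}\,d\xi.$$
For $h=\sum u_jh_j$, the supports are disjoint, so
$$\int|\hat h(\xi)|^2|\xi|^{1+2H}\,d\xi\le C(\|h\|_2^2+\|h''\|_2^2)\le C_\phi\,\varepsilon^2|u|^2.$$
For a small constant $\varepsilon$, Fourier inversion and Cauchy–Schwarz now give
$$\sum_j\Big(\sum_tv_th_j(t)\Big)^2\le\operatorname{Var}\sum_tv_tB_t^1.$$
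The restriction $\sum v_t=0$ can be dropped, since $B_0=0$ and $h_j(0)=0$.

As in Lemma 1, we may write $B=Z+\sum h_jN_j$ with $Z$ independent of the $N_j$. The increments of $Z$ have variances at most those of $B$, so $Z$ has a continuous version. It agrees with $B$ outside the blocks. Lemma 2 therefore applies with the same proof.

**A block estimate.** In both cases, let $Y$ be the solution driven by $Z$ alone, with $Y_0=0$. Put $D=X-Y$ and $u_j=\varepsilon\sigma N_j$. Then $D_{s_j+L}=\Phi_j(D_{s_j},u_j)$ for a map $\Phi_j$ that depends on $Z$. Since $g$ is Lipschitz, $\Phi_j(x,\cdot)$ has a Lipschitz constant $A$ independent of $x$, $j$ and $Z$.

We claim that $L$ can be chosen so that, uniformly in $j$ and $Z$,
$$|\Phi_j(x,u)+u|\le\tfrac12(|x|+|u|)+C_1.\tag{10}$$

In (a), the left side is at most $\gamma^{L-1}(|x|+|u|)+C$, which proves the claim.

In (b), shift the block to $[0,L]$. Then
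$$D_t=x+u\phi(t)+\int_0^t[g(Y_s+D_s)-g(Y_s)]\,ds.$$
Use Gronwall's inequality on $[0,\tau]$ and on $[L-\tau,L]$. In between, use $\frac d{dt}|D_t|^2\le2C-2\kappa|D_t|^2$. This gives
$$|D_\tau|\le\tfrac54(|x|+|u|),\qquad |D_{L-\tau}|\le e^{-\kappa(L-2\tau)}|D_\tau|+C,\qquad |D_L+u|\le\tfrac54|D_{L-\tau}|+\tfrac14|u|.$$
So (10) holds for large $L$.

**Returns.** By (10),
$$\sum_{j\le m}|D_{s_j}|\le2|D_{s_1}|+3\sum_{j\le m}|u_j|+2C_1m.$$
Before time $s_1\ge n/2$, the processes $X$ and $Y$ have the same noise. Hence $|D_{s_1}|\le e^{-cn}|X_0|+C$.

By Markov's inequality and (3), there is a constant $R$ such that $\sum_j|D_{s_j}|\le Rm/4$ outside an event of probability $C(1+\mathbb E|X_0|)e^{-cn}$. This bounds $q(\mu)$ for the sets $G_j=\{x:|x-Y_{s_j}|\le R\}$.

**Overlap.** Let $|x|\le R$ and $|y|\le1$, and put $R'=R+2C_1+2$. By (10), the map $u\mapsto\Phi_j(x,u)+u-y$ sends the ball of radius $R'$ into itself. By Brouwer's theorem, $\Phi_j(x,u)=y$ for some $|u|\le R'$.

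An $A$-Lipschitz map multiplies volumes by at most $A^d$. So for every Borel subset $E$ of the unit ball,
$$\operatorname{Leb}\{u:|u|\le R',\ \Phi_j(x,u)\in E\}\ge A^{-d}\operatorname{Leb}(E).$$
The density of $u_j$ is bounded below on $\{|u|\le R'\}$. Thus all transitions from $G_j$ dominate one fixed multiple of Lebesgue measure on the unit ball centred at $Y_{s_j+L}$. Lemma 2 applies with a constant $\delta$ and $m\asymp n$, which proves both parts. ∎
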